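# Universal Orders at Successors of Regular Cardinals and at Singular Cardinals

Claude

*Autonomous unpublished manuscript*

**ABSTRACT.** Kojman and Shelah proved that a regular $\lambda$ carries no universal linear order if $\theta^+<\lambda<2^\theta$ for some $\theta$. We study both kinds of cardinals which their theorem leaves out. First, the theorem cannot be extended to any successor of a regular cardinal: for every regular $\mu$ it is consistent that $2^\mu>\mu^+$ and there is a universal linear order in $\mu^+$. For $2^\mu=\mu^{++}$ no large cardinal is needed, and from a Mahlo cardinal $2^\mu$ can be made arbitrarily large. This answers a question of Shelah. Second, the theorem does extend, in ZFC and with no pcf hypothesis, to singular $\lambda<2^\theta$ when $\theta$ is regular and ${\rm cf}\,\lambda>\theta^++2^{<\theta}$.

**Key words**: Universal model, Linear order, Strongly proper forcing, Club guessing, pcf

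## 0. Introduction

**General description**

A linear order of cardinality $\lambda$ is *universal* if it embeds all linear orders of that cardinality. One exists when $\lambda=2^{<\lambda}$. The main theorem of [KjSh 409] (3.10 there) gives the converse for regular $\lambda$, except when $\lambda=\mu^+$ and $2^{<\mu}\le\lambda<2^\mu$. At $\aleph_1$ the exception is necessary [Sh 100]. The natural strengthening would say that $\aleph_1$ is the only exception. We show that this is not provable.

**Theorem A.** Let $\mu=\mu^{<\mu}$ be infinite, and assume one of the following:

- (I) $\lambda=\mu^+=2^\mu$, $\chi=\lambda^+=2^\lambda$, and $\square_\lambda$ holds;
- (II) $\lambda>\mu$ is Mahlo and $\chi=\chi^\lambda>\lambda$.

Then there is a forcing extension, with no new sequences of ordinals of length $<\mu$ and with all cardinals $\ge\lambda$ preserved, in which $\lambda=\mu^+$, $2^\mu=\chi$, and there is a universal linear order of cardinality $\mu^+$.

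Hypothesis (I) holds in $L$ for every regular $\mu$. So, relative to ZFC alone, a universal order in $\aleph_2$ is consistent with CH and $2^{\aleph_1}=\aleph_3$.

At singular cardinals we extend the non-existence theorem.

**Theorem B.** Let $\theta$ be regular and $\theta^++2^{<\theta}<{\rm cf}\,\lambda<\lambda<2^\theta$. Given fewer than $2^\theta$ linear orders of cardinality $\lambda$, some linear order of cardinality $\lambda$ embeds into none of them.

**Background and detailed content**

The oracle forcing of [Sh 100] gives a universal order in $\aleph_1$ with $2^{\aleph_0}=\aleph_2$. This is the conclusion of Theorem A in case (I) for $\mu=\aleph_0$. For uncountable $\mu$, necessary conditions for a universal order in $\mu^+<2^\mu$ were found in [Sh 457, §3]. It is also explained there why the constructions of universal graphs in [Sh 175], [Sh 175a] cannot yield one. Question 0.3(1) of [Sh 1029] asks whether a universal order can exist in some $\lambda$ with $2^{\aleph_0}<\lambda<2^{<\lambda}$. Theorem A answers it positively.

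For singular $\lambda$, the results of [KjSh 409, §4] depend on a bound on covering numbers, which is verified there when $\lambda$ is not a second order fixed point of the $\aleph$ function. The paper [Sh 20] concerns the existence of *some* countable theory with the smallest possible universality spectrum among singulars. Question 0.5 of [Sh 1029] asks for non-existence when $\theta$ is regular and $\theta^{++}<{\rm cf}\,\lambda<\lambda<2^\theta$. Theorem B answers it for linear orders when $2^{<\theta}<{\rm cf}\,\lambda$, hence fully for $\theta=\aleph_0$.

We do not settle the remaining singular cardinals, successors of singular strong limits, or the case $2^{<\mu}=\mu^+<2^\mu$.

Several ideas in the forcing are borrowed. Ben-Neria, Kivimäki, Magidor and Väänänen [BKMV] obtained a universal wide Aronszajn tree by adding the target generically and keeping images generic over their preimages. Almost disjoint ranges and iterations with restricted memory go back to Shelah's work on universal graphs. Strongly generic conditions are due to Mitchell [Mi], and side conditions spread along an iteration to Asperó and Mota [AsMo]. The new task is to make the embeddings respect the invariants of [KjSh 409].

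Section 1 defines the order which will become universal, and Section 2 the approximations to one embedding. Section 3 defines the iteration and derives Theorem A from a lemma proved in Section 4. Section 5 proves Theorem B and can be read separately. Two auxiliary facts are proved in the appendix.

**Notation and terminology.** "Order" means linear order. For conditions, $q\le p$ means that $q$ is stronger. In Sections 1–4, $\mu,\lambda,\chi$ are as in Theorem A. A set is *small* if its size is $<\mu$, and an ordinal is *long* if its cofinality is $\ge\mu$. Our forcings change neither notion.

## Section 1: A generic order

**1.1 Definitions**

1. A *node* is a quadruple $u=(\alpha,\beta,i,j)$ with $\alpha,i\le\beta<\lambda$ and $j<\mu$, where $\alpha$ is long or equals $\beta$. Its *base* is ${\rm bs}\,u=\alpha$, its *level* is ${\rm lv}\,u=\beta$, and its *colour* is $i$. It has three *points* $u^-,u^0,u^+$, which inherit its level and colour.
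2. An *arrangement* of a set of nodes is an order of their points in which $u^-<u^0<u^+$, and ${\rm lv}\,v<{\rm bs}\,u$ whenever a point of $u\ne v$ lies in $(v^-,v^+)$.
3. A cut of an arrangement is *$\alpha$-free* if it does not separate $v^-$ from $v^+$ for any $v$ of level $\ge\alpha$.
4. An arrangement is *separated* if, for every node $u$ in it with long base, each nonempty interval $[y,u^-)$ or $(u^+,y]$ contains a point of level $<{\rm bs}\,u$.
5. $\mathbb T$ is the set of small arrangements, ordered by extension. We write $t\restriction\beta$ for the restriction of $t$ to the nodes of level $<\beta$.

In an arrangement the intervals $[u^-,u^+]$ are nested or disjoint, and those of equal level are disjoint. A new node with base $\alpha$ can be inserted into any $\alpha$-free cut, as three consecutive points.

**1.2 Lemma.** Let $Y_0<Y_1$ be sets of points of an arrangement. Suppose that every interval $[y_0,y_1]$ with $y_0\in Y_0$ and $y_1\in Y_1$ contains a point of level $<\alpha$. Then some $\alpha$-free cut separates $Y_0$ from $Y_1$.

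**Proof**: Consider the nodes $v$ of level $\ge\alpha$ with $v^-\le y_0$ for some $y_0\in Y_0$. Take the initial segment generated by $Y_0$ and all these $v^+$. It misses $Y_1$, since all points of such an interval $[v^-,v^+]$ have level $\ge\alpha$. If ${\rm lv}\,w\ge\alpha$ and $w^-$ is in the segment, then $w$ is one of these nodes or is nested in one. So $w^+$ is in the segment too. $\dashv$

**1.3 Lemma.** The generic for $\mathbb T$ is an arrangement $U$ of all nodes, and:

1. The separated arrangements are dense in $\mathbb T$, so $U$ is separated.
2. If small sets $Y_0,Y_1\subseteq U$ and $\alpha$ satisfy the hypothesis of 1.2, and $(\alpha,\beta,i,0)$ is a node, then $\mu$ of the nodes $(\alpha,\beta,i,j)$ lie between $Y_0$ and $Y_1$.
3. Every $\nu<\lambda$ has size $\le\mu$ in the extension.

**Proof**: Any missing node can be added at the right end of a condition.

(1) Let $u$ have long base. Choose a successor ordinal $\beta<{\rm bs}\,u$ above the levels of all nodes of the condition which enclose $u$. Insert new nodes with base and level $\beta$ immediately before $u^-$ and immediately after $u^+$. Do this for all such $u$.

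(2) This follows from 1.2 by density, since $\mathbb T$ adds no small sets of nodes.

(3) Fix $u$ with base $\nu+\mu$. For each $j<\mu$, at most one node of level $\nu+j$ encloses $u$. Given a condition containing $u$, and $i<\nu$, take $j<\mu$ large and wrap a node with colour $i$ and with base and level $\nu+j$ tightly around $[u^-,u^+]$. Thus the colours of these enclosing nodes cover $\nu$. $\dashv$

## Section 2: Approximations to an embedding

In this section we work in an extension which contains $U$, has no new small sets of ordinals, and satisfies $\lambda=\mu^+$. Fix an order $L$ with universe $\lambda$, an unbounded set $W\subseteq\lambda$ containing none of its limit points, and a function $f$ on $W$ with $f(\beta)<\beta$.

Let $a\wedge b$ be the least ordinal in the closed $L$-interval between $a$ and $b$. Write $a\unlhd b$ if $a\wedge b=a$. The cone $\{b:a\unlhd b\}$ is the largest convex set whose least ordinal is $a$, so cones are nested or disjoint. Hence $\unlhd$ is a tree order with meet $\wedge$.

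Enlarge $L$ to an order $\hat L$ by writing $a^0$ for $a$ and putting brackets $a^-,a^+$ around the cone of $a$. The interval $[a^-,a^+]$ consists exactly of the points $b^-,b^0,b^+$ with $a\unlhd b$.

**2.1 Definitions**

1. The *base* of $a$ is ${\rm bs}\,a=\sup\{b+1:b\lhd a\}$.
2. For $\gamma\le a$, $\pi_\gamma a$ is the least $b\unlhd a$ with $b\ge\gamma$. We call $a$ a *$\gamma$-root* if $\pi_\gamma a=a$, that is, if ${\rm bs}\,a\le\gamma\le a$.
3. $C$ is the set of long limit points $\gamma<\lambda$ of $W$ such that every $\gamma$-root has long base.
4. $\bar a=\min(C\setminus(a+1))$ and $a_*=\min(C\setminus{\rm bs}\,a)$.

**2.2 Fact**

1. $C$ is the set of long members of a club.
2. If $b\lhd a$ then $\bar b\le a_*$. If ${\rm bs}\,a$ is long, then $a_*=\sup\{\bar b:b\lhd a\}$.
3. Suppose $x_0<x<x_1$ are points of $b_0,a,b_1$ respectively, and $c=b_0\wedge b_1$. Then $c\unlhd a$, and some point of $c$ lies in $[x_0,x_1]$.

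**Proof**: (1) At most two elements have the same set of predecessors, and this set is determined by any cofinal subset. So an ordinal which is not long is the base of at most $\mu^{<\mu}=\mu$ elements. Intersect the club of closure points of this correspondence with the limit points of $W$.

(2) The first assertion is clear. If $C$ is unbounded in the long ordinal ${\rm bs}\,a$, then ${\rm bs}\,a\in C$ by (1). Otherwise $\bar b=a_*$ for all large $b\lhd a$.

(3) We have $[x_0,x_1]\subseteq[c^-,c^+]$, so $c\unlhd a$. If $c$ is neither $b_0$ nor $b_1$, then $c^0$ lies between their cones. $\dashv$

**2.3 Definition.** $Q=Q(L,W,f)$ consists of the pairs $(h,e)$ such that $e\subseteq C$ is small, $h$ is an order preserving map into $U$ defined on the points of a small set $B\subseteq\lambda$, and:

- (Q1) $B$ is *closed*, meaning closed under $\wedge$ and under $\pi_\gamma$ for $\gamma\in e$.
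- (Q2) If $x$ is a point of $a\in B$, then $h(x)$ has some level $\beta\in W$ with $a<\beta<\bar a$, and has colour $f(\beta)$.
- (Q3) If $a\in B$ is a $\gamma$-root for some $\gamma\in e$, then $h$ maps the three points of $a$ to those of a single node $u$, and ${\rm bs}\,u=a_*$.

Members of $e$ are called *barriers*. In (Q3) we call $a$ a *root* of $(h,e)$ and $u$ its *image*.

Unions of small increasing chains in $Q$ are in $Q$. Membership in $Q$ is preserved by deleting barriers, by restricting to a $\lhd$-downward closed part of $B$, and by adding a barrier from $C$ above all of $B$. By (Q2), if $\gamma\in C$ and $x$ is a point of $a\in B$, then $a<\gamma$ iff ${\rm lv}\,h(x)<\gamma$.

**2.4 Lemma** (the extension lemma). Let $(h,e)\in Q$.

1. For $a\notin B$ there is $(g,e)\in Q$, with $g\supseteq h$, whose domain includes the points of $a$ and whose new elements are all $\unlhd a$. There are at least $\mu$ choices for $g(a^0)$.
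2. Let $a$ be a root with image $u$, and let $Y\subseteq U$ be small. There are $b\lhd a$ and $(g,e)\in Q$, with $g\supseteq h$, such that $Y\cap[g(b^-),g(b^+)]\subseteq[u^-,u^+]$.

**Proof**: (1) The elements $a$, $a\wedge b$ ($b\in B$) and $\pi_\gamma a$ ($\gamma\in e$, $\gamma\le a$) form a chain. Adding an initial segment of this chain to $B$ gives a closed set. We add its members in increasing order, so we may assume that $B\cup\{a\}$ is closed.

Consider a cut of ${\rm dom}\,h$ realized by a point of $a$, and let $Y_0,Y_1$ be the images of its two sides. By 2.2(3), each $[y_0,y_1]$ contains a point of level $<\bar c$ for some $c\lhd a$ in $B$.

Suppose that $a$ is a $\gamma$-root for some $\gamma\in e$. No $b\in B$ satisfies $a\unlhd b$, as this would give $a=\pi_\gamma b\in B$. So the three points of $a$ realize one cut. By 2.2(2) and 1.3(2), between $Y_0$ and $Y_1$ there are $\mu$ nodes with base $a_*$, a level $\beta\in W\cap(a,\bar a)$, and colour $f(\beta)$. Use any of them.

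Otherwise treat separately each cut realized by a point of $a$. As $\bar a$ is a long limit of $W$, some $\beta\in W\cap(a,\bar a)$ exceeds the levels of the points found above. Use a node with base and level $\beta$ and colour $f(\beta)$.

(2) Assume ${\rm ran}\,h\subseteq Y$. For every $y\in Y$ outside $[u^-,u^+]$ choose, by 1.3(1), a point of level $<a_*$ in $[y,u^-)$ or in $(u^+,y]$. These levels have a bound $\alpha<a_*$.

Since ${\rm bs}\,a$ is long, there is $b\lhd a$ above all predecessors of $a$ in $B$, with $\bar b>\alpha$. Then $B\cup\{b\}$ is closed. Also $b$ is not a $\gamma$-root for $\gamma\in e$, since $\pi_\gamma b=\pi_\gamma a\in B$. If $c\in B$ and $b\unlhd c$, then $c\wedge a=a$. So the points of $b$ lie in the two cuts of ${\rm dom}\,h$ adjacent to $[a^-,a^+]$.

Choose $\beta\in W$ with $\max(b,\alpha)<\beta<\bar b$. By 1.3(2) there is, on each side of $u$, a node with base and level $\beta$ and colour $f(\beta)$ which is closer to $u$ than all members of $Y$ on that side. Map the points of $b$ into these two nodes. $\dashv$

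## Section 3: The iteration

Let $S$ be the set of ordinals below $\lambda$ of cofinality $\mu$ in case (I), and the set of inaccessibles in $(\mu,\lambda)$ in case (II). It is stationary.

Choose sets $I_\xi\subseteq\xi$ of size $\le\lambda$, for $\xi<\chi$, such that $\zeta\in I_\xi$ implies $I_\zeta\subseteq I_\xi$, and every member of $[\chi]^{\le\lambda}$ is contained in $I_\xi$ for $\chi$ many $\xi$. This is possible since $\chi^\lambda=\chi$. In case (I) take $I_\xi=\xi$.

Let $\sigma_\xi$ map an ordinal $\le\lambda$ onto $I_\xi$. For $\beta\le\lambda$, call $Y\subseteq\chi$ *$\beta$-closed* if $\sigma_\zeta[\beta]\subseteq Y$ for all $\zeta\in Y$. Let $X_{\xi,\beta}$ be the least $\beta$-closed set containing $\sigma_\xi[\beta]$. These sets increase with $\beta$, and $X_{\xi,\lambda}=I_\xi$.

**3.1 Fact.** After a preliminary $(<\lambda)$-closed, $\lambda^+$-c.c. forcing of size $\chi$, there is a function $f$ on $\chi\times S$, with $f(\zeta,\beta)<\beta$, such that for every $\eta$ and all sufficiently large $\beta\in S$, $f(\cdot,\beta)$ is one-to-one on $X_{\eta,\beta}$.

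The proof is in the appendix. Such a forcing preserves all our assumptions, and we take the extension as the ground model.

A *model* is an elementary submodel $M$ of a fixed large $H(\Theta)$, expanded by a well-ordering and constants for the objects chosen so far, such that $|M|<\lambda$ and $\delta=M\cap\lambda\in S$. We call $\delta$ its *height*. Members of $M$ of size $<\lambda$ are subsets of $M$. If $z\in M$ and $|z|\le\lambda$, then every small subset of $M\cap z$ belongs to $M$, because $\delta$ is long and $|\gamma|^{<\mu}<\lambda$ for $\gamma<\lambda$. For $\xi\in M\cap\chi$ we have $M\cap I_\xi=\sigma_\xi[\delta]=X_{\xi,\delta}$.

**3.2 Fact.** For $\gamma\in S$ there is a notion of *$\gamma$-thin* subset of $\chi$, implying size $<\lambda$, such that:

1. $X_{\xi,\gamma}$ is $\gamma$-thin if $\xi$ belongs to a model of height $\gamma$.
2. The $\gamma$-thin sets are closed under small unions and under intersection with $\gamma$-closed sets.
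3. If $M$ has height $\delta>\gamma$ and $\xi\in M$, then every $\gamma$-thin subset of $X_{\xi,\delta}$ belongs to $M$.

This too is proved in the appendix.

**3.3 Definition.** A *precondition* $p$ consists of $t^p\in\mathbb T$ and pairs $p_\zeta=(h^p_\zeta,e^p_\zeta)$, for $\zeta<\chi$, such that:

1. $h^p_\zeta$ maps the formal points $a^-,a^0,a^+$ of the members $a$ of a small set $B^p_\zeta\subseteq\lambda$ to points of nodes. Only a small number of the $B^p_\zeta$ are nonempty.
2. $\bigcup_\zeta e^p_\zeta$ is a small subset of $S$. For each $\gamma\in S$, the set $\{\zeta:\gamma\in e^p_\zeta\}$ is $\gamma$-thin and $\gamma$-closed.

Preconditions are ordered by componentwise extension, and unions are taken componentwise. The *support* of $p$ is $\{\zeta:p_\zeta\neq(\emptyset,\emptyset)\}$. The restriction $p\restriction Y$ keeps $t^p$ and erases the coordinates outside $Y$.

We say that $(\xi,\delta)$ is *active* in $p$ if $\delta\in e^p_\zeta$ for all $\zeta\in X_{\xi,\delta}$. By clause 2, $(\zeta,\gamma)$ is active whenever $\gamma\in e^p_\zeta$.

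Assign injectively, to every set $\dot x$ of at most $\lambda$ pairs of the form (precondition, member of $\lambda\times\lambda$), an index $\xi$ such that $I_\xi$ contains all the supports occurring in $\dot x$.

**3.4 Definition.** The following are defined by recursion on $\xi<\chi$.

1. A precondition $p$ is a *condition* if for every $\zeta$ in its support, $e^p_\zeta\subseteq E_\zeta$, $p\restriction I_\zeta\in P_\zeta$, and $p\restriction I_\zeta\Vdash p_\zeta\in\dot Q_\zeta$. The set of conditions with support in $I_\xi$ is $P_\xi$.
2. $\dot L_\xi$ is a $P_\xi$-name for an order on $\lambda$. If the object assigned to $\xi$ is a $P_\xi$-name, then $\dot L_\xi$ agrees with it whenever it is interpreted as an order on $\lambda$.
3. Let $z_\xi=\langle\xi,P_\xi,\dot L_\xi,\langle P_\zeta,\dot L_\zeta,D_\zeta:\zeta\in I_\xi\rangle\rangle$. Let $S_\xi$ be the set of heights of models containing $z_\xi$. For $\delta\in S_\xi$, let $M_{\xi,\delta}$ be the least such model of height $\delta$.
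4. $D_\xi\subseteq S_\xi$ is unbounded, and $D_\xi\cap\beta\in M_{\xi,\beta}$ for all $\beta\in D_\xi$.
5. $E_\xi$ is the set of heights of models containing both $z_\xi$ and $D_\xi$.
6. $\dot W_\xi$ names the set of $\beta\in D_\xi$ such that $(\xi,\beta)$ is active in some member of the $P_\xi$-generic filter. Finally $\dot Q_\xi$ names $Q(\dot L_\xi,\dot W_\xi,f(\xi,\cdot))$, and $\dot C_\xi$ names the associated set $C$.

$P$ is the set of all conditions.

The set $D_\xi$ can be built one element at a time: as $\lambda^{<\lambda}=\lambda$, each bounded subset of $\lambda$ belongs to all models of sufficiently large height. It contains none of its limit points, so $D_\xi\cap E_\xi=\emptyset$.

If $\delta\in S_\xi$ and $\zeta\in X_{\xi,\delta}$, then $\delta\in E_\zeta$ and $X_{\xi,\delta}\cap I_\zeta=X_{\zeta,\delta}$. If $\beta\in D_\xi$, then $M_{\xi,\beta}$ contains names for $W_\xi\cap\beta$, for $C_\xi\cap\beta$, and for the set of members of $Q_\xi$ whose levels and barriers are all below $\beta$.

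Clause 6 requires $P_\xi$ to force that $\lambda=\mu^+$ and that $W_\xi$ is unbounded. This is proved in 3.7, simultaneously with the recursion.

Let $P_{\xi,\delta}$ be the set of conditions with support in $X_{\xi,\delta}$ in which all levels, barriers and members of the sets $B_\zeta$ are below $\delta$.

**3.5 Fact**

1. Unions of small descending chains of conditions are conditions.
2. $\mathbb T$ and $P_\xi$ are complete suborders of $P$, and $P_\zeta$ is a complete suborder of $P_\xi$ for $\zeta\in I_\xi$.
3. $|P_\xi|=\lambda$, $|P|\le\chi$, and $P$ is $\lambda^+$-c.c.
4. If $M$ is a model of height $\delta$ containing $z_\xi$, then $P_\xi\cap M=P_{\xi,\delta}$.

**Proof**: (1) Use 3.2(2) and induction on coordinates.

(2) If $q\le p\restriction I_\xi$ in $P_\xi$, then $q\cup p$ is a condition, again by induction on coordinates. The same holds if only the arrangement is extended.

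(3) Supports have size $<\lambda=\lambda^{<\lambda}$. Among $\lambda^+$ conditions, two have the same arrangement and agree on the intersection of their supports. Their union is a condition.

(4) Use 3.2(3) and the closure properties of models. $\dashv$

**3.6 Main Lemma.** Let $\eta<\chi$ and $\delta\in S_\eta$.

1. For $q\in P_{\eta,\delta}$, let $q^+$ result from adding the barrier $\delta$ at every coordinate in $X_{\eta,\delta}$. Then $q^+\in P_\eta$.
2. If $(\eta,\delta)$ is active in $p\in P_\eta$, then there is $p_0\in P_{\eta,\delta}$ all of whose extensions in $P_{\eta,\delta}$ are compatible with $p$.

**3.7 Corollary.** Assume 3.6 for $\eta$.

1. If $\delta\in S_\eta$ and $(\eta,\delta)$ is active in $p\in P_\eta$, then $p$ forces that the generic filter meets every dense subset of $P_{\eta,\delta}$ in the ground model.
2. $P_\eta$ forces that $\lambda=\mu^+$ and that $\dot W_\eta$ is unbounded.
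3. If $\gamma\in E_\eta$ and $(\eta,\gamma)$ is active in $p\in P_\eta$, then $p\Vdash\gamma\in\dot C_\eta$.

**Proof**: (1) Apply 3.6(2) to the extensions of $p$. By 3.5(4), such a $p$ is therefore generic for every model of height $\delta$ containing $z_\eta$.

(2) Any given condition and name belong to such a model, so 3.6(1) shows that $\lambda$ stays regular. Now use 1.3(3). Unboundedness of $W_\eta$ also follows from 3.6(1).

(3) Here $p$ is generic for a model of height $\gamma$ which contains a name for the club of 2.2(1), and $\gamma$ is long. $\dashv$

**Proof of Theorem A from 3.6**: Force with $P$. By 3.5, no small sets of ordinals are added and cardinals above $\lambda$ are preserved. Every subset of $\lambda\times\lambda$ in the extension is added by some $P_\xi$, so $\lambda=\mu^+$ by 3.7(2). By the bookkeeping, every order on $\lambda$ is some $L_\xi$.

By 2.4(1), the union $h_\xi$ of the generic maps at coordinate $\xi$ is defined on all of $\hat L_\xi$. It embeds $L_\xi$ into $U$, so $U$ is universal.

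The last assertion of 2.4(1) and density show that the functions $\langle h_\xi(a^0):a<\mu\rangle$, for $\xi<\chi$, are distinct. Thus $2^\mu=\lambda^\mu\ge\chi$. Counting names gives $2^\mu\le\chi$. $\dashv$

## Section 4: Proof of the main lemma

Fix $\eta$ and $\delta\in S_\eta$, and assume 3.6 and 3.7 below $\eta$. All conditions in this section are in $P_\eta$. Put $Z_\beta=X_{\eta,\beta}$. By elementarity, $f(\cdot,\beta)$ is one-to-one on $Z_\beta$ for every $\beta\in S\setminus\delta$.

**Proof of 3.6(1)**: By 3.2(1), $q^+$ is a precondition. For $\zeta\in Z_\delta$, the restriction $q^+\restriction I_\zeta$ is a condition by 3.6(1) for $\zeta$, and it forces $\delta\in\dot C_\zeta$ by 3.7(3). A barrier above all of $B^q_\zeta$ imposes no further requirement. $\dashv$

For 3.6(2) we start with an extension $q$ of $p_0$ and absorb $p$ into it level by level. When we reach the image of a root $a$, we first decide the position of $a$ using only lower levels. We then place the image accordingly.

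**4.1 Definition.** For $\beta\le\lambda$, a *$\beta$-condition* is a precondition $r$ with support in $I_\eta$ such that all its levels and all members of the sets $B^r_\zeta$ are below $\beta$, $e^r_\zeta\subseteq E_\zeta\cap(\beta+1)$ for all $\zeta$, and for every $\zeta\in I_\eta$,

$$(*)_\zeta\qquad r\restriction X_{\zeta,\beta}\text{ is a condition and forces }r_\zeta\in\dot Q_\zeta .$$

If $Y$ is $\beta$-closed and $(*)_\zeta$ holds for all $\zeta\in Y$, then $r\restriction Y$ is a condition. This follows by induction, since $Y\cap I_\zeta$ is $\beta$-closed and includes $X_{\zeta,\beta}$. So $\beta$-conditions are conditions, and when checking $(*)_\zeta$ by induction we need only check the forcing assertion.

**4.2 Lemma.** Let $r$ be a $\beta$-condition in which $(\xi,\beta)$ is active, where $\xi\in I_\eta\cup\{\eta\}$. Let $M$ be a model of height $\beta$ containing $z_\xi$. Let $r^-$ be $r\restriction X_{\xi,\beta}$ with the barrier $\beta$ deleted. Then $r^-\in P_{\xi,\beta}$, and $r^-$ forces every statement with names in $M$ which $r\restriction X_{\xi,\beta}$ forces.

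**Proof**: Use induction on $\xi$. For $\zeta\in X_{\xi,\beta}$, apply the lemma for $\zeta$ and the same $M$ to the statement $r^-_\zeta\in\dot Q_\zeta$. This shows that $r^-$ is a condition.

If $r^-$ failed to force one of the statements in question, then by elementarity some $w\le r^-$ in $P_{\xi,\beta}$ would force its negation. But $w^+$ extends both $w$ and $r\restriction X_{\xi,\beta}$. $\dashv$

**4.3 Definition.** A condition $p$ is *tidy* if:

1. $t^p$ is separated and contains the ranges of all the $h^p_\zeta$.
2. Whenever $h^p_\zeta$ sends a point of $a$ to level $\beta$, the pair $(\zeta,\beta)$ is active in $p$. Moreover each of the following, computed for $L_\zeta$, is decided by a member of $P_{\zeta,\beta}$ which $p$ extends (a *witness*):
   - ${\rm bs}\,a$, $\min(a_*,a+1)$, and whether $C_\zeta$ meets $(a,\beta)$;
   - $\pi_\gamma a$, for $\gamma\in e^p_\zeta$ with $\gamma\le a$;
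   - $a\wedge b$ and the $L_\zeta$-order of $a$ and $b$, for $b\in B^p_\zeta\cap a$.

A tidy condition thus determines which elements of $B^p_\zeta$ are roots.

**4.4 Lemma.** Tidy conditions are dense. Every tidy $p$ has a tidy extension $p^*$ with the following property. For each $\zeta$ and each root $a$ of $p_\zeta$, with image $u$, some $b\in B^{p^*}_\zeta$ is forced to satisfy $b\lhd a$, and every point of $t^p$ in $[h^{p^*}_\zeta(b^-),h^{p^*}_\zeta(b^+)]$ lies in $[u^-,u^+]$.

**Proof**: Consider one demand in 4.3(2). As $p\restriction I_\zeta$ forces $\beta\in\dot W_\zeta$, it has an extension in which $(\zeta,\beta)$ is active. The item to be decided has a name in $M_{\zeta,\beta}$, so it is decided on a dense subset of $P_{\zeta,\beta}$. By 3.7(1) a further extension supplies a witness. Only the arrangement and coordinates below $\zeta$ have changed.

If $\mu>\aleph_0$, meet all current demands, including 4.3(1), repeat $\omega$ times, and take the union. If $\mu=\aleph_0$, repeatedly treat the largest coordinate at which 4.3(2) fails. These coordinates decrease, so the process stops. Then extend the arrangement by 1.3(1).

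For $p^*$, apply 2.4(2) to each root of $p$, and pass to a tidy extension. $\dashv$

For tidy $p$ and $\beta<\lambda$, define the *truncation* $p^\beta$ as follows. Its arrangement is $t^p\restriction\beta$. At $\zeta$ it keeps the barriers $\le\beta$, the members of $B^p_\zeta$ below one of these barriers, and the roots whose images have level $<\beta$. Let $p^\lambda=p$. For limit $\beta\le\lambda$ let $p^{<\beta}=\bigcup_{\alpha<\beta}p^\alpha$.

**4.5 Fact.** $p^\beta$ is a tidy $\beta$-condition.

**Proof**: The retained part of $B^p_\zeta$ is $\lhd$-downward closed, since predecessors of a $\gamma$-root are below $\gamma$. Each retained point is mapped to some level $\alpha<\beta$. Its witnesses have support in $X_{\zeta,\alpha}$ and lie below $\alpha$, which is a retained barrier at these coordinates.

So $p^\beta\restriction X_{\zeta,\beta}$ extends the witnesses and forces $\alpha\in\dot W_\zeta$. By 3.7(3) it forces the retained barriers at $\zeta$ into $\dot C_\zeta$. These data, with $t^p\restriction\beta$, decide all the requirements of 2.3, and decide them as $p$ does. Finally, $t^p\restriction\beta$ is separated. $\dashv$

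**4.6 Definitions**

1. Write $r\le_\beta s$ if $r$ is a $\beta$-condition extending $s$, $r_\zeta=s_\zeta$ for $\zeta\notin Z_\beta$, and for every $\zeta$, each member of $(B^r_\zeta\setminus B^s_\zeta)\cup(e^r_\zeta\setminus e^s_\zeta)$ is below some member of $e^s_\zeta$. This relation is transitive.
2. Let $p$ be tidy and $r\le_\beta p^\beta$. Say that $r$ *pins $p$ at $\beta$* if the following holds for every $\xi\in Z_\beta$, every root $a$ of $p_\xi$ whose image $u$ has level $\beta$, and every point $y$ of $t^p\restriction\beta$. There is $b\in B^r_\xi$ such that $r\restriction X_{\xi,\beta}\Vdash b\lhd a$, and in $t^r$ both $h^r_\xi(b^-)$ and $h^r_\xi(b^+)$ lie on the side of $y$ on which $u$ lies in $t^p$.

**4.7 Lemma** (the limit step). Let $p$ be tidy, let $\beta\in(\delta,\lambda]$ be a limit ordinal, and let $r\le_\beta p^{<\beta}$. Then $r\cup p^\beta\le_\beta p^\beta$.

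**Proof**: We check $(*)_\zeta$. Work in an extension by a generic filter containing $(r\cup p^\beta)\restriction X_{\zeta,\beta}$. There $r_\zeta$ and $p^\beta_\zeta$ are both in $Q_\zeta$. The only barrier which $p^\beta_\zeta$ can add to $r_\zeta$ is $\beta$, which lies above both domains.

Let $a$ be an element of the domain of $p^\beta_\zeta$ absent from $p^{<\beta}_\zeta$. Then $\beta\in e^p_\zeta\cup\{\lambda\}$, and $a\ge\gamma$ for every $\gamma\in e^p_\zeta\cap\beta$. Every root of $p_\zeta$ below $\beta$ has its image below level $\beta$, so it already occurs in $p^{<\beta}_\zeta$.

Let $\nu$ be a domain element or a barrier of $r_\zeta$ which is new relative to $p^{<\beta}_\zeta$. Choose $\gamma\in e^p_\zeta\cap\beta$ above $\nu$. The root $c=\pi_\gamma a$ occurs in both $r_\zeta$ and $p^\beta_\zeta$.

If $\nu$ is a domain element, its points are outside $[c^-,c^+]$, while those of $a$ are inside. Both maps respect this, so their union orders the points of $\nu$ and $a$ correctly. Also $a\wedge\nu=c\wedge\nu\in B^r_\zeta$.

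If $\nu$ is a barrier, then $\pi_\nu a=\pi_\nu c\in B^r_\zeta$, and $a$ is not a $\nu$-root. Hence the union is in $Q_\zeta$. $\dashv$

**4.8 Lemma** (the successor step). Let $p$ be tidy and $\delta\le\beta<\lambda$. If $r\le_\beta p^\beta$ pins $p$ at $\beta$, then $r$ has an extension $r'\le_{\beta+1}p^{\beta+1}$.

**Proof**: Let $R_\xi$ be the set of roots of $p_\xi$ whose images have level $\beta$, and let $\Gamma=\{\xi\in Z_\beta:R_\xi\ne\emptyset\}$. For $\xi\in\Gamma$ we have $\beta\in D_\xi$, the pair $(\xi,\beta)$ is active in $p^\beta$, and $r\restriction X_{\xi,\beta}$ extends the witnesses for members of $R_\xi$. If $\xi,\xi'\in\Gamma$ then $\xi\notin X_{\xi',\beta}$, since $D_\xi\cap E_\xi=\emptyset$.

*Deciding the positions of the roots.* Fix $\xi\in\Gamma$ and argue below $r\restriction X_{\xi,\beta}$. By (Q2), no $a\in R_\xi$ lies below a barrier of $p^\beta_\xi$. Hence $R_\xi$ is a $\lhd$-antichain disjoint from $B^r_\xi$. By (Q1), no member of $B^r_\xi$ is $\lhd$-above a member of $R_\xi$.

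Use 2.4(1) to add all members of $R_\xi$ to $r_\xi$, and then delete them again. The result is some $k\in Q_\xi$ which extends $r_\xi$ and has the same barriers. Its new elements are predecessors of members of $R_\xi$, so they lie below barriers of $p^\beta_\xi$. Its domain together with $R_\xi$ is closed.

The existence of such a $k$ is a statement with names in $M_{\xi,\beta}$. By 4.2 and elementarity, some $w\le r^-$ in $P_{\xi,\beta}$ decides $k$, decides the $\hat L_\xi$-order on the points of its domain and of $R_\xi$, and has the range of $k$ in its arrangement. Replace $r$ by $w^+\cup r$ with $k$ at coordinate $\xi$. We still have $r\le_\beta p^\beta$, because $X_{\xi,\beta}\subseteq Z_\beta$ and $\beta$ is a barrier of $p^\beta$ throughout $X_{\xi,\beta}$.

Do this for each $\xi\in\Gamma$ in turn, taking unions at limits. Later steps do not change $r_\xi$, and pinning is preserved.

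*Placing the nodes of level $\beta$.* For each node $u$ of $t^p$ of level $\beta$, we choose a $({\rm bs}\,u)$-free cut of $t^r$ which extends the cut of $u$ over $t^p\restriction\beta$.

(a) Suppose $u$ is the image of $a\in R_\xi$ with $\xi\in\Gamma$. The colour of $u$ is $f(\xi,\beta)$, so $\xi$ and $a$ are unique. Let $Y_0,Y_1$ be the $h^r_\xi$-images of the points to the left and to the right of $a^0$. By 2.2(3) and 2.2(2), every $[y_0,y_1]$ contains an $h^r_\xi$-image of level $<a_*={\rm bs}\,u$. Take the cut given by 1.2. For every $b\lhd a$ in $B^r_\xi$ it lies between $h^r_\xi(b^-)$ and $h^r_\xi(b^+)$. By pinning, it extends the required cut.

(b) Suppose $u$ is not as in (a) and has long base. As $t^p$ is separated, 1.2 applies in $t^r$ to the two sides of $u$ in $t^p\restriction\beta$.

(c) Otherwise ${\rm bs}\,u=\beta$, and every cut of $t^r$ is $\beta$-free.

By separation, a node as in (a) or (b) is the only node of level $\beta$ in its cut of $t^p\restriction\beta$. Nodes as in (c) which share a cut are inserted together, in their $t^p$-order. We obtain an arrangement $t'$ extending both $t^r$ and $t^p\restriction(\beta+1)$.

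Let $r'$ have arrangement $t'$ and coordinates $r_\zeta\cup p^{\beta+1}_\zeta$. Outside $Z_\beta$ this is $p^{\beta+1}_\zeta$, and on $Z_\beta\setminus\Gamma$ it is $r_\zeta$, so $(*)_\zeta$ holds there.

For $\xi\in\Gamma$, the condition $r'\restriction X_{\xi,\beta+1}$ forces both $r_\xi$ and $p^{\beta+1}_\xi$ into $\dot Q_\xi$. Their union has the closed domain $B^r_\xi\cup R_\xi$ and preserves order by (a). It satisfies (Q2) and (Q3), since the members of $R_\xi$ are already roots of $p^{\beta+1}_\xi$. $\dashv$

**Proof of 3.6(2)**: We may strengthen $p$, so assume that it is tidy. Apply 4.2 to $p^\delta$ and $\eta$ to obtain $(p^\delta)^-\in P_{\eta,\delta}$. If $q\le(p^\delta)^-$ in $P_{\eta,\delta}$, then $q\cup p^\delta$ agrees with $q^+$ on $Z_\delta$, and therefore

$$(**)\qquad q\cup p^\delta\le_\delta p^\delta .$$

*Case 1: $\mu>\aleph_0$.* Iterate the passage from $p$ to $p^*$ in 4.4 $\omega$ times and take the union. We may thus assume that $p^\beta$ pins $p$ at $\beta$ for every $\beta$. Put $p_0=(p^\delta)^-$.

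Given $q\le p_0$ in $P_{\eta,\delta}$, construct a descending sequence of conditions $r(\beta)\le_\beta p^\beta$ for $\delta\le\beta\le\lambda$. Start with $(**)$, use 4.8 at successors, and at limits take the union and apply 4.7. No change is made unless the truncation changes, so all unions are unions of small chains. Then $r(\lambda)$ extends both $q$ and $p$.

*Case 2: $\mu=\aleph_0$.* We prove the following by induction on $\beta\in[\delta,\lambda]$. For every tidy $p$ in which $(\eta,\delta)$ is active there is $p_0\in P_{\eta,\delta}$ such that each $q\le p_0$ in $P_{\eta,\delta}$ has an extension $r\le_\beta p^\beta$. The instance $\beta=\lambda$ is 3.6(2).

For $\beta=\delta$ use $(**)$. For limit $\beta>\delta$ we have $p^{<\beta}=p^\alpha$ for some $\alpha\in[\delta,\beta)$, and we use the induction hypothesis and 4.7.

To pass from $\beta$ to $\beta+1$, take $p^*$ from 4.4. Form $s$ from $p^\beta$ by extending the arrangement to $t^{p^*}\restriction\beta$ and adding, at each $\zeta\in Z_\beta$, everything in $p^*_\zeta$ which lies below some barrier of $p^\beta_\zeta$. For each $\gamma$, the set of $\zeta\in Z_\beta$ at which $p^\beta$ has a barrier above $\gamma$ is $\gamma$-closed. So $s$ is a precondition by 3.2(2).

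Suppose $s_\zeta$, with $\zeta\in Z_\beta$, sends a point to level $\alpha$. Either $\alpha$ is below a barrier of $p^\beta_\zeta$, or $(\zeta,\alpha)$ is active in $p^\beta$. In both cases every coordinate in $X_{\zeta,\alpha}$ has a barrier $\ge\alpha$ in $p^\beta$. Thus $(\zeta,\alpha)$ is active in $s$, and $s$ retains the relevant witnesses of $p^*$. Outside $Z_\beta$ use the witnesses of $p$. The proof of 4.5 now shows that $s$ is a tidy $\beta$-condition. Clearly $s^\beta=s\le_\beta p^\beta$.

Moreover $s$ pins $p$ at $\beta$. Indeed, for a root $a$ as in 4.6(2), the element $b$ supplied by 4.4 lies below a barrier of $p^\beta_\xi$. The witness for $b\lhd a$ is retained because $(\xi,\beta)$ is active in $p^\beta$.

Take the $p_0$ which the induction hypothesis gives for $s$. Each $q\le p_0$ in $P_{\eta,\delta}$ extends to some $r\le_\beta s\le_\beta p^\beta$. This $r$ pins $p$ at $\beta$, and 4.8 applies. $\dashv$

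This completes the proof of Theorem A.

## Section 5: Singular cardinals

Now let $\theta$ and $\lambda$ be as in Theorem B, and put $\kappa={\rm cf}\,\lambda$. Fix an increasing continuous sequence of cardinals $\langle\lambda_i:i<\kappa\rangle$ cofinal in $\lambda$, with $\lambda_0>\kappa$. We use the invariant of [KjSh 409], computed along this sequence. Characteristic functions of elementary submodels take the place of covering families.

We need four theorems of Shelah. For the first three see [Sh-g] or [AM], and for the last see [Sh 420, §1].

**5.1 Facts**

1. If $\rho$ is singular of uncountable cofinality, then $\max{\rm pcf}\{\nu^+:\nu\in e\}=\rho^+$ for some club $e\subseteq\rho$ of cardinals.
2. Call $M$ *$\kappa$-presentable* if it is the union of a continuous increasing chain $\langle M_i:i<\kappa\rangle$ of elementary submodels of a large $H(\Theta)$, each of size $\kappa$, with $\kappa+1\subseteq M_0$ and $M_i\in M_{i+1}$. Let $\mathfrak a$ be a set of regular cardinals with $|\mathfrak a|<\kappa<\min\mathfrak a$. There are a parameter $z$ and a family $\mathcal F\subseteq\prod\mathfrak a$ of size $\le\max{\rm pcf}\,\mathfrak a$ which contains $\langle\sup(M\cap\nu):\nu\in\mathfrak a\rangle$ for every $\kappa$-presentable $M\ni z$.
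3. If $T\subseteq\{\delta<\kappa:{\rm cf}\,\delta=\theta\}$ is stationary, there are clubs $c_\delta\subseteq\delta$, for $\delta\in T$, such that every club of $\kappa$ includes some $c_\delta$.
4. There are a stationary $T\subseteq\{\delta<\kappa:{\rm cf}\,\delta=\theta\}$ and a sequence $\langle a_\alpha:\alpha<\kappa\rangle$ in $[\kappa]^{<\theta}$ such that each $\delta\in T$ has a cofinal subset of order type $\theta$ whose proper initial segments all belong to $\{a_\alpha:\alpha<\delta\}$.

Call $w\in[\kappa]^{\le\theta}$ *tame* if $\max{\rm pcf}\{\lambda_j^+:j\in w\}<\lambda$. The empty set counts as tame. For tame $w$, fix a parameter and a family $\mathcal F_w\subseteq\prod_{j\in w}\lambda_j^+$ as in 5.1(2). Thus $|\mathcal F_w|<\lambda$.

**5.2 Lemma.** There are $T\subseteq\kappa$ and ordinals $i^\delta_\varepsilon,j^\delta_\varepsilon<\delta$, for $\delta\in T$ and $\varepsilon<\theta$, such that:

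1. $i^\delta_\varepsilon\le j^\delta_\varepsilon<i^\delta_{\varepsilon'}$ for $\varepsilon<\varepsilon'$, and $\{j^\delta_\varepsilon:\varepsilon<\theta\}$ is tame.
2. For every $F:[\kappa]^{<\theta}\to\kappa$ there is $\delta\in T$ such that $F(w)<i^\delta_\varepsilon$ whenever $\varepsilon<\theta$ and $w\subseteq\{j^\delta_{\varepsilon'}:\varepsilon'<\varepsilon\}$.

**Proof**: We first find a stationary set $T$ of ordinals of cofinality $\theta$, sets $a_\alpha\in[\kappa]^{<\theta}$, and tame cofinal sets $d_\delta\subseteq\delta$ for $\delta\in T$, such that each bounded part of $d_\delta$ is included in some $a_\alpha$ with $\alpha<\delta$.

If $\theta>\aleph_0$, take the sets from 5.1(4) and replace them by their closures. Then shrink each resulting club of $\delta$ to a tame one by 5.1(1).

If $\theta=\aleph_0$, let the $a_\alpha$ list the finite subsets of $\kappa$. By 5.1(1), every ordinal below $\kappa$ of cofinality $\aleph_1$ has a tame club (use the same definition of tameness for this club). The limit points of cofinality $\aleph_0$ of these clubs form a stationary set, and each has a tame cofinal $\omega$-sequence. Intersect this set with the club of $\delta$ whose finite subsets are all listed before $\delta$.

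Take $\langle c_\delta:\delta\in T\rangle$ from 5.1(3). Recursively choose $i^\delta_\varepsilon\in c_\delta$ above all earlier $j^\delta_{\varepsilon'}$ and above some $\alpha$ such that $a_\alpha$ contains all of them. Then choose $j^\delta_\varepsilon\in d_\delta\setminus i^\delta_\varepsilon$.

Given $F$, let $F^*(\alpha)=\sup\{F(w):w\subseteq a_\alpha\}$. This is below $\kappa$ since $2^{<\theta}<\kappa$. Any $\delta$ such that $c_\delta$ consists of closure points of $F^*$ satisfies (2). $\dashv$

**Proof of Theorem B**: We may assume that the given orders have universe $\lambda$. For such an order $O$, for $u\in O$ and $\delta\in T$, let ${\rm Inv}_O(u,\delta)$ be the set of $\varepsilon<\theta$ with this property: for some ordinal $v<\lambda_{i^\delta_{\varepsilon+1}}$, the closed $O$-interval between $u$ and $v$ contains no ordinal below $\lambda_{i^\delta_\varepsilon}$. Fewer than $2^\theta$ sets arise in this way. Fix an unbounded $A\subseteq\theta$ which is not one of them.

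*The order $L_A$.* Choose distinct $r_\beta\in{}^\theta\{-1,1\}$ for $\beta<\lambda$, and let $D=\{t^\frown\langle0\rangle:t\in{}^{<\theta}\{-1,1\}\}$. Order these sequences lexicographically. Then $|D|<\kappa$, and a member of $D$ lies between any two of the $r_\beta$.

For $w\subseteq\kappa$ and $g:w\to\lambda$, let $s(g)$ be the sequence $\langle r_{g(j)}:j\in w\rangle$, reindexed by the order type of $w$. Put $w_\delta=\{j^\delta_\varepsilon:\varepsilon\in A\}$. The order $L_A$ consists of the sequences $s(g)$, for $\delta\in T$ and $g\in\mathcal F_{w_\delta}$, together with all $s^\frown\langle d\rangle$ where $s$ is a proper initial segment of one of them and $d\in D$. It is ordered lexicographically and has size $\le\lambda$.

Suppose that $h$ embeds $L_A$ into one of the given orders $O$. For $s$ as above and $\beta<\lambda$, let $J(s,\beta)$ be the set of points of $O$ which lie above $h(s^\frown\langle d\rangle)$ for all $d<r_\beta$ and below it for all $d>r_\beta$. For fixed $s$, these sets are convex and pairwise disjoint.

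*Choosing a point of $L_A$.* Take a $\kappa$-presentable $M$ containing all the objects fixed so far, and let $g(j)=\sup(M\cap\lambda_j^+)$ for $j<\kappa$. For tame $w\in[\kappa]^{<\theta}$, choose $F(w)<\kappa$ so that $\lambda_{F(w)}$ exceeds $|\mathcal F_w|$ and all the ordinals $h(s(g\restriction w)^\frown\langle d\rangle)$ which are defined. This is possible since $|D|<\kappa$. For other $w$ let $F(w)=0$.

Take $\delta$ from 5.2(2) and drop the superscript $\delta$. Put

$$w(\varepsilon)=\{j_{\varepsilon'}:\varepsilon'\in A\cap\varepsilon\},\qquad s_\varepsilon=s(g\restriction w(\varepsilon)),\qquad u=h(s(g\restriction w_\delta)).$$

The sets $w_\delta$ and $w(\varepsilon)$ belong to $M$, so $g\restriction w_\delta\in\mathcal F_{w_\delta}$ and $g\restriction w(\varepsilon)\in\mathcal F_{w(\varepsilon)}$. We have:

- (i) For all $\varepsilon<\theta$ and $d\in D$, the ordinal $h(s_\varepsilon{}^\frown\langle d\rangle)$ is below $\lambda_{i_\varepsilon}$.
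- (ii) For $\varepsilon\in A$, the set $J(s_\varepsilon,g(j_\varepsilon))$ contains $u$ and contains no ordinal below $\lambda_{j_\varepsilon}$.

Only the last assertion needs proof. Consider the set of $\beta<\lambda_{j_\varepsilon}^+$ such that $J(s(g'),\beta)$ is defined and meets $\lambda_{j_\varepsilon}$ for some $g'\in\mathcal F_{w(\varepsilon)}$. By disjointness, and since $|\mathcal F_{w(\varepsilon)}|<\lambda_{i_\varepsilon}$, this set has size $\le\lambda_{j_\varepsilon}$. It belongs to $M$, so it is bounded below $g(j_\varepsilon)$.

*Computing the invariant.* Let $\varepsilon\in A$ and $d\in D$. The point $v=h(s_{\varepsilon+1}{}^\frown\langle d\rangle)$ lies in $J(s_\varepsilon,g(j_\varepsilon))$, and $v<\lambda_{i_{\varepsilon+1}}$ by (i). By (ii) and convexity, $\varepsilon\in{\rm Inv}_O(u,\delta)$.

Let $\varepsilon\notin A$, and let $\varepsilon'$ be the next member of $A$. Then $s_{\varepsilon'}=s_\varepsilon$ and $j_{\varepsilon'}\ge i_{\varepsilon+1}$. By (ii), every $v<\lambda_{i_{\varepsilon+1}}$ is outside $J(s_\varepsilon,g(j_{\varepsilon'}))$, while $u$ is inside. So the closed interval between $u$ and $v$ contains some $h(s_\varepsilon{}^\frown\langle d\rangle)$. By (i), $\varepsilon\notin{\rm Inv}_O(u,\delta)$.

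Thus $A={\rm Inv}_O(u,\delta)$, contrary to the choice of $A$. $\dashv$

**5.3 Conclusion.** If $\lambda<2^{\aleph_0}$ and ${\rm cf}\,\lambda>\aleph_1$, there is no universal order in $\lambda$. In these cardinals, and in those of Theorem B, no countable complete theory with the strict order property has a universal model.

**Proof**: Use Theorem B with $\theta=\aleph_0$ for singular $\lambda$, and [KjSh 409, 3.6] for regular $\lambda$. By [KjSh 409, 5.5], a universal model of such a theory yields a universal order of the same cardinality. $\dashv$

## Appendix

**Proof of Fact 3.1.** A condition is a triple $(\alpha,Y,g)$, where $\omega\le\alpha<\lambda$, the set $Y\subseteq\chi$ is $\alpha$-closed and of size $\le|\alpha|$, and $g$ is a function on $Y\times(S\cap\alpha)$ with $g(\zeta,\beta)<\beta$. A proper extension $(\alpha',Y',g')$ has $\alpha'>\alpha$, $Y'\supseteq Y$ and $g'\supseteq g$. We also require $g'(\cdot,\beta)$ to be one-to-one on $X_{\eta,\beta}$ for all $\eta\in Y$ and $\beta\in S\cap[\alpha,\alpha')$.

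For $\beta\ge\alpha$, the set $\bigcup_{\eta\in Y}X_{\eta,\beta}$ has size $\le|\beta|$. Hence there are extensions with $\alpha'$ arbitrarily large and with any prescribed $\eta$ in $Y'$.

The union of a strictly descending chain of length $<\lambda$ is a condition, since its first coordinate is at least the length of the chain. Among $\lambda^+$ conditions, two have the same $\alpha$ and agree on their common domain. Their union is a condition, and any proper extension of it extends both. The generic function is as required. $\dashv$

**Proof of Fact 3.2.** In case (II), call $Y$ $\gamma$-thin if $|Y|\le\gamma$. Clauses (1) and (2) are clear. For (3), such a subset of $X_{\xi,\delta}$ is the $\sigma_\xi$-image of a bounded subset of $\delta$, because $\delta$ is regular. All bounded subsets of $\delta$ belong to $M$, because $\lambda$ is inaccessible.

In case (I), call $Y$ $\gamma$-thin if it is a small union of sets $N\cap\nu$, where $N$ is a model of height $\gamma$ and $\nu<\sup(N\cap\lambda^+)$. For $\zeta\in N\cap\lambda^+$ we have $N\cap\zeta=\sigma_\zeta[\gamma]$. This gives (1). It also shows that a $\gamma$-closed set meets $N\cap\nu$ in an initial segment, which gives (2).

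For (3) it suffices to treat $Y=N\cap\nu\subseteq M\cap\xi$. For any cofinal $Y_0\subseteq Y$,

$$Y=\bigcup_{\zeta\in Y_0}(\sigma_\zeta[\gamma]\cup\{\zeta\}).$$

So we need a cofinal $Y_0$ which belongs to $M$. If $Y$ has a small cofinal subset, we are done. Otherwise $\tau=\sup Y$ has cofinality $\mu$. Let $\langle c_\alpha\rangle$ be the least $\square_\lambda$-sequence; it belongs to all models.

Let $K$ be either $M$ or $N$, with height $\delta_K$. If $\tau\in K$, then ${\rm otp}\,c_\tau<\delta_K$ and $c_\tau\subseteq K$.

If $\tau\notin K$, put $\tau'=\min(K\setminus\tau)<\lambda^+$. Then $\sup(K\cap\tau')=\tau<\tau'$, so ${\rm otp}\,c_{\tau'}=\lambda$. The set $K\cap c_{\tau'}$ consists of the first $\delta_K$ members of $c_{\tau'}$ and is cofinal in $\tau$. By coherence it equals $c_\tau$. So $c_\tau\subseteq K$ and ${\rm otp}\,c_\tau=\delta_K$.

Applied to $N$, this gives $c_\tau\subseteq Y$ and ${\rm otp}\,c_\tau\le\gamma<\delta$. Applied to $M$, it then gives $\tau\in M$. Take $Y_0=c_\tau$. $\dashv$
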